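# Real doubles of arbitrary Frobenius manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shramchenko constructed Frobenius structures on Hurwitz spaces regarded as real manifolds. She asked whether these "real doubles" extend to arbitrary Frobenius manifolds, and in particular to quantum cohomology. We give such an extension, with explicit metric, flat coordinates and prepotential, and without assuming semisimplicity. Every Frobenius manifold of real charge has a nontrivial real double, and every convergent quantum cohomology has a canonical one. In the semisimple case we compute the G-function, classify all real doubles, and determine exactly when a nontrivial one exists.

## 1. Introduction

### Previous results

The main theorem of [S1] constructs Frobenius structures on a Hurwitz space of genus $g\ge1$ whose canonical coordinates are the branch points and their complex conjugates. The rotation coefficients are values of the Schiffer and Bergman kernels. The paper proposes extending the construction to arbitrary Frobenius manifolds at the level of the Riemann–Hilbert problem, and calls quantum cohomology the most intriguing case.

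The main subsequent results are the following.

- The Hurwitz doubles have deformations with $g(g+1)/2$ real parameters [S2].
- The Riemann–Hilbert solution for the double of a Hurwitz manifold $M$ is a Schlesinger transform of the one for $M\times\overline M$ [S3]. The transformation uses differentials on the curve, and [S3] leaves open the problem of expressing it through the Frobenius structure alone.
- Buryak and Shadrin [BS] extended the deformation formula of [S2] to all solutions of the Darboux–Egoroff equations, without an Euler field. They remarked that the deformed doubles fit the same scheme.

The later generalizations [Mi, Re, Ma] concern Hurwitz spaces. To my knowledge, real doubles have not been constructed for general Frobenius manifolds, and have not been classified even for Hurwitz spaces.

### New results

Let $(M,\circ,e,E,\eta)$ be a connected, simply connected complex Frobenius manifold of charge $\nu$, with prepotential $F$. Let $V$ be the space of flat vector fields, and put $\mu=1-\nu/2-\nabla E$. As in [S1, Definition 2], we do not require $\mu$ to be diagonalizable.

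Following [S3], a *real double* is a real Schlesinger transform $(\nabla',\mu')$ of the Dubrovin connection of $M\times\overline M$. It is *trivial* if it does not couple the two factors. Definition 2.3 makes this precise. A double and a primitive vector field $\zeta$ give a real Frobenius manifold of twice the dimension, with metric $\operatorname{Im}\eta(X\circ\zeta,Y\circ\zeta)$.

**Theorem A (construction).** Let $K\subset V$ be a $\mu$-invariant real subspace on which $\eta$ is real. Suppose that the symmetric form
$$\theta=\operatorname{Im}\operatorname{Hess}F|_K+\text{const}$$
satisfies $E\theta=\theta+\theta(\mu\,\cdot,\cdot)+\theta(\cdot,\mu\,\cdot)$. Then $(K,\theta)$ defines a real double on $\{\det\theta\ne0\}$. It is nontrivial if $K$ is not a complex subspace.

For each primitive $\zeta$, the flat coordinates and prepotential are given by (2.2), applied to the calibration (3.2). If $M$ is semisimple, the G-function is
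$$G'=2\operatorname{Re}G_M-\tfrac12\log\det\theta-\tfrac1{24}\log\det\nolimits_{\mathbb R}(\zeta\circ)+\text{const}.$$

The construction has the following special cases.

**(a)** All the real doubles of [S1] arise in this way.

**(b)** If $\nu$ is real, $M$ has a nontrivial real double that is a real Frobenius manifold of charge $2-\nu$ on a dense open set.

**(c)** Let $M\subset H^{\rm ev}(Z,\mathbb C)$ be a domain of convergence of the quantum cohomology of a smooth projective variety $Z$. Let $H$ be the Hessian of the Gromov–Witten potential, viewed as an endomorphism. Then
$$\operatorname{Im}\eta(X\circ\zeta,Y\circ\zeta),\qquad \zeta=(\operatorname{Im}H)^{-1}e,$$
is the metric of a nontrivial real double on a dense open set. It is a Frobenius metric of charge $\dim Z+2$, and $\mu'\cong(\mu+1)\oplus(\mu-1)$.

**Theorem B (classification).** Let $M$ be semisimple. Every real double with connected domain extends meromorphically to $M\times\overline M$. These extensions correspond bijectively to the admissible real lattices of Section 5, and the trivial doubles correspond to the complex lattices. Every double is obtained from $M\times\overline M$ by finitely many explicit rank-one transformations.

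**Theorem C (existence criterion).** A semisimple $M$ has a nontrivial real double if and only if $a-\bar b\in\mathbb Z$ for some eigenvalues $a,b$ of $\mu$, possibly equal.

For example, a semisimple two-dimensional $M$ with $\nu\notin\mathbb R$ and $\operatorname{Re}\nu\notin\mathbb Z$ has only trivial doubles.

**Theorem D (doubles with unchanged spectrum).**

**(a)** Every Hurwitz Frobenius manifold of genus $g\ge1$ has an explicit family of real doubles with unchanged spectrum, depending on $g(2g+1)$ real parameters. For coverings with one pole, the set of all such doubles is the Lagrangian Grassmannian $U(2g)/O(2g)$. So this number of parameters is optimal.

**(b)** For the quantum cohomology of a Fano variety, every real double with $\mu'$ conjugate to $\mu$ is trivial.

The doubles of [S1] preserve $\mu$ up to conjugacy. Part (b) shows that for Fano varieties a change of $\mu$, as in Theorem A(c), is unavoidable.

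### Borrowed ideas

Lemma 2.1 is standard [D1, vdL, H]. On rotation coefficients, the transformation of Section 3 is that of [BS], a form of the vectorial Ribaucour transformation [LM].

The use of lattices at $z=\infty$ goes back to M. Saito; see [H, Sa]. That theory requires the lattice to satisfy a transversality condition. The main point of Theorem 5.1 is that, in the semisimple case, this condition holds at a generic point for *every* admissible lattice. Its inductive proof is modelled on elementary Schlesinger transformations [JM] and loop factorization [U].

## 2. Flat structures and real doubles

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. All objects are $\mathbb K$-analytic. Let $N$ be a connected manifold with a commutative associative product $\circ$ on $TN$, a unit $e$ and a vector field $E$. Let $\eta$ be a nondegenerate symmetric form for which the operators $C_X=X\circ$ are self-adjoint. Put $U=C_E$, and write $*$ for the adjoint. We call $N$ *semisimple* if its complexified tangent algebra is semisimple at a generic point.

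A *flat structure* consists of an $\eta$-compatible connection $\nabla$ on $TN$, possibly with torsion, and a skew endomorphism $\mu$, such that
$$\widehat\nabla=\nabla+z^{-1}C,\qquad D=z\partial_z-z^{-1}U+\mu$$
together form a flat connection. Equivalently,
$$\nabla\text{ is flat},\qquad d^\nabla C=0,\qquad\nabla\mu=0,\qquad\nabla U=C+[C,\mu].\tag{2.1}$$
The Levi-Civita connection and the operator $\mu$ of a Frobenius manifold form a flat structure [D1].

A vector field $\zeta$ is *primitive of charge $\nu$* if it is parallel, invertible for $\circ$, and satisfies $\mu\zeta=-\frac\nu2\zeta$.

A *calibration* is a series $S=\sum_{p\ge0}S_pz^{-p}$ of maps from $TN$ to a fixed inner product space $(V,\eta)$ of the same dimension, such that
$$d(S\psi)=S\widehat\nabla\psi\quad\text{for all vector fields }\psi,\qquad S(-z)^*S(z)=1.$$
Calibrations exist on simply connected sets. In a parallel frame, solve $dS_{p+1}=S_pC$ with $S=1$ at a base point. Then $S(z)S(-z)^*$ is constant, hence equal to $1$.

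**Lemma 2.1.** If $\zeta$ is primitive of charge $\nu$, then $\eta_\zeta(X,Y)=\eta(X\circ\zeta,Y\circ\zeta)$ makes $(N,\circ,e,E)$ a Frobenius manifold of charge $\nu$. Its flat coordinates and prepotential are
$$t=S_1\zeta,\qquad F=\tfrac12\big[\eta(S_1\zeta,S_2\zeta)-\eta(S_0\zeta,S_3\zeta)\big].\tag{2.2}$$

*Proof.* Trivialize $TN$ by $S_0$, so that $S_0=1$ and $\zeta$ is constant. Put $H=S_1$. Then $H^*=H$, $dH=C$ and $S_2+S_2^*=H^2$.

We have $dt(X)=X\circ\zeta$. So $t$ is a coordinate system in which $\eta_\zeta$ and $e$ are constant. Next,
$$2\,dF=\eta\big(dt,(S_2+H^2-S_2^*)\zeta\big)=2\eta(dt,S_2\zeta),\qquad d(S_2\zeta)=H\,dt.$$
Thus $\operatorname{Hess}F=H$, and the third derivatives of $F$ are $\eta_\zeta(X\circ Y,\cdot)$.

By (2.1), $d(U\zeta)=(1-\nu/2-\mu)\,dt$. Hence $E$ is affine in $t$ and $\operatorname{Lie}_E\eta_\zeta=(2-\nu)\eta_\zeta$. Also $U=H-[\mu,H]+\text{const}$, so
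$$\operatorname{Hess}(EF)=U+(2-\nu)H+[\mu,H]=(3-\nu)H+\text{const}.$$
This is quasihomogeneity of $F$. ∎

Two flat structures are *equivalent* if $\widehat\nabla'=R^{-1}\widehat\nabla R$ and $D'=R^{-1}DR$ for a polynomial
$$R=1+zR_1+\dots+z^kR_k,\qquad R(-z)^*R(z)=1.$$
This is a Schlesinger transformation. It is holomorphic and invertible at the irregular point $z=0$, so it preserves Stokes matrices. Comparing constant terms gives
$$\nabla'=\nabla+[C,R_1],\qquad\mu'=\mu-[U,R_1].\tag{2.3}$$

**Lemma 2.2.** Let $N$ be semisimple. If a polynomial endomorphism $A(z)$ commutes with $\widehat\nabla$ and $D$, and $A(0)=0$, then $A=0$. In particular, an equivalence $R$ is determined by the two flat structures.

*Proof.* Let $z^kA_k$ be the lowest nonzero term, with $k\ge1$. Then $A_k$ commutes with every $C_X$, so it is diagonal in a basis of idempotents. The coefficient of $z^k$ in $[D,A]=0$ is
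$$kA_k+[\mu,A_k]-[U,A_{k+1}]=0.$$
Both commutators have zero diagonal, so $A_k=0$, a contradiction. For two equivalences $R,\tilde R$, apply this to $\tilde R^{-1}R-1$. ∎

On a semisimple Frobenius manifold, in canonical coordinates $u_i$ and the frame of normalized idempotents,
$$U=\operatorname{diag}(u_i),\quad C=\operatorname{diag}(du_i),\quad\nabla=d-[\beta,C],\quad\mu=[\beta,U],\tag{2.4}$$
where $\beta$ is the matrix of rotation coefficients [D1]. By (2.3), an equivalent structure has the same form, with $\beta'_{ij}=\beta_{ij}+(R_1)_{ij}$ for $i\ne j$.

Over $\mathbb C$, a structure of the form (2.4) splits into blocks along the components of the graph $\{\beta_{ij}\not\equiv0\}$. A parallel field satisfies $\partial_j\psi_i=\beta_{ij}\psi_j$ for $i\ne j$. So on each block, no component of a nonzero parallel eigenvector vanishes identically. Such a vector is generically primitive, and each block therefore defines Frobenius manifolds.

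Now let $M_{\mathbb R}$ be the real manifold underlying $M$, with the form $\operatorname{Im}\eta$ and the same $\circ,e,E,\nabla,\mu$. Its complexification is $M\times\overline M$, with the direct sum flat structure. Let $J=C_{ie}$ be multiplication by $i$.

**Definition 2.3.** A *real double* of $M$ is a flat structure on an open subset of $M_{\mathbb R}$ that is equivalent to that of $M_{\mathbb R}$. It is *trivial* if $\nabla'$ commutes with $J$.

A double is trivial exactly when $[R_1,J]=0$. Indeed, for a trivial double, (2.3) in the direction $ie$ gives $[J,[J,R_1]]=0$, and $\operatorname{ad}J$ is semisimple. The converse is immediate. In the semisimple case, triviality means that all mixed coefficients $\beta'_{i\bar j}$ vanish.

## 3. The elementary transformation

Let $N$ be simply connected with a flat structure, and let $V$ be the space of parallel fields. Let $K\subset V$ be isotropic and $\mu$-invariant. Let $\theta$ be a function on $N$, with values in symmetric forms on $K$, such that for all $a,b\in K$,
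$$d\theta(a,b)=\eta(Ca,b),\qquad\eta(Ua,b)=\theta(a,b)+\theta(\mu a,b)+\theta(a,\mu b).\tag{3.1}$$
Where $\theta$ is nondegenerate, define $P:V\to K$ by
$$\theta(Py,a)=\eta(y,a)\quad\text{for all }a\in K.$$

Choose a decomposition $V=K\oplus L\oplus K'$ with $K'$ isotropic and $L=(K\oplus K')^\perp$. Let $\Delta(z)$ act on the three summands by $-z^{-1}$, $1$ and $z$, respectively. Then $\Delta(-z)^*\Delta(z)=1$.

Choose a calibration with $S_0=1$ and $\eta(S_1\cdot,\cdot)|_K=\theta$. This can be arranged by multiplying on the left by $\exp(A/z)$ for a constant self-adjoint $A$.

**Proposition 3.1.**

1. $R=1-zP$ is an equivalence to the flat structure $\nabla'=\nabla+[P,C]$, $\mu'=\mu+[U,P]$.
2. For $b\in V$, the field $Pb$ is $\nabla'$-parallel, and $\mu'P=P(\mu-1)$. For each eigenvalue $a$ of $\mu|_K$, the pair $\pm a$ in the spectrum is replaced by $\pm(a+1)$.
3. A calibration of the new structure is
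$$S'(z)=\Delta(z)\,S(z)\,(1-zP).\tag{3.2}$$
4. If $N$ is a semisimple Frobenius manifold and $\zeta$ is primitive for the new structure, then
$$G'=G-\tfrac12\log\det\theta-\tfrac1{24}\log\det C_\zeta+\text{const}.$$

*Proof.* (1) Let $\iota$ be the matrix whose columns are a basis of $K$, and write $\mu\iota=\iota m$. Then
$$P=\iota\theta^{-1}\iota^*,\qquad\iota^*\iota=0,\qquad\iota^*\mu=-m^T\iota^*.$$
Conditions (3.1) read $d\theta=\iota^*C\iota$ and $\iota^*U\iota=\theta+m^T\theta+\theta m$. Hence
$$P^*=P,\quad P^2=P\mu P=0,\quad\nabla P=-PCP,\quad PUP=P+[\mu,P].\tag{3.3}$$
In particular $R^{-1}=1+zP=R(-z)^*$. Expanding gives
$$R^{-1}\widehat\nabla R=\widehat\nabla+[P,C]-z(\nabla P+PCP)-z^2P\,\nabla P,$$
$$R^{-1}DR=D+[U,P]+z(PUP-P-[\mu,P])-z^2P\mu P.$$
The positive powers of $z$ vanish by (3.3). The two added commutators are skew, which proves (1).

(2) By (3.3), $\nabla'(Pb)=-PCPb+PCPb=0$ and $\mu'P=\mu P-PUP=P(\mu-1)$.

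The map $P$ identifies $V/K^\perp\cong K^*$ with $K$. So $\mu'$ has eigenvalues $-a-1$ on $K$ and, by skewness, $a+1$ on $V/K^\perp$. On $K^\perp/K$ it agrees with $\mu$.

(3) The series $S'$ satisfies both identities defining a calibration. We must check that it has no positive powers of $z$. We have
$$S(1-zP)=-zP+(1-S_1P)+O(z^{-1}).$$
The first coefficient takes values in $K$. The second takes values in $K^\perp=K\oplus L$, because $\iota^*S_1P=\iota^*$. Applying $\Delta$ therefore leaves no positive powers.

(4) By [DZ], $G=\log\tau-\frac1{24}\log\det(\partial t/\partial u)$, where
$$\partial_i\log\tau=\tfrac12\sum_j\beta_{ij}^2(u_i-u_j)=-\tfrac12(\mu\beta)_{ii}.$$
Up to a constant, the Jacobian is the product of the lengths of the fields $\partial_i$. Passing to $\eta_\zeta$ multiplies it by $\det C_\zeta$.

We may take $\beta'=\beta-P$, since the diagonal of $\beta'$ does not contribute. Then
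$$(\mu'\beta')_{ii}-(\mu\beta)_{ii}=-(\mu P)_{ii}+([U,P]\beta)_{ii}+(PUP)_{ii}.$$
By (2.4), the middle term equals $-(\mu P)_{ii}$. By (3.3), the last equals $P_{ii}+2(\mu P)_{ii}$. The sum is $P_{ii}=\partial_i\log\det\theta$. Hence $\tau'=\tau(\det\theta)^{-1/2}$, up to a constant factor. ∎

We call $\dim K$ the *rank* of the transformation. If $K$ is spanned by a primitive field $v$, then $v/\theta$ is primitive for the new structure and has metric $\eta_v/\theta^2$. This is Dubrovin's Legendre transformation followed by his inversion [D1, Appendix B].

## 4. Proof of Theorem A

Apply Proposition 3.1 to $N=M_{\mathbb R}$. The hypotheses say that $K$ is isotropic for $\operatorname{Im}\eta$ and that (3.1) holds. If the double is trivial, then $P$ commutes with $J$, so its image $K$ is complex. The G-function of $M\times\overline M$ is $G_M+\overline{G_M}$. This proves the general assertions.

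### (a) Hurwitz spaces

We use the following facts from [S1, Sections 3–4]. Let $p_i$ be the finite ramification points, $\omega_k$ the normalized holomorphic differentials, $\mathbb B$ the period matrix and $W$ the canonical bidifferential. Then $\beta_{ij}=\frac12W(p_i,p_j)$, and Rauch's formulas give
$$\partial_j\omega_k(p_i)=\beta_{ij}\omega_k(p_j)\quad(i\ne j),\qquad\partial_j\mathbb B_{kl}=\pi i\,\omega_k(p_j)\omega_l(p_j).$$
The functions $\omega_k(p_i)$ and $\mathbb B$ are translation invariant, and homogeneous of degrees $-\frac12$ and $0$.

Let $v_k$ be the field with components $\sqrt{\pi i}\,\omega_k(p_j)$ in the normalized frame. By (2.4) it is parallel, and
$$\mu v_k=-\tfrac12v_k,\qquad\eta(Cv_k,v_l)=d\mathbb B_{kl},\qquad\eta(v_k,v_l)=\eta(Uv_k,v_l)=0.\tag{4.1}$$
So we can take $K=\bigoplus\mathbb Rv_k$ and $\theta=\operatorname{Im}\mathbb B$.

The form on $M\times\overline M$ is $(\eta-\bar\eta)/2i$. In its normalized frame, with a suitable choice of signs, $v_k$ has components $\sqrt{\pi/2}\,\omega_k(p_j)$ and $-\sqrt{\pi/2}\,\overline{\omega_k(p_j)}$. Thus $\beta'=\beta-P$ gives
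$$2\beta'_{ij}=W(p_i,p_j)-\pi\,\omega(p_i)^T(\operatorname{Im}\mathbb B)^{-1}\omega(p_j),\qquad 2\beta'_{i\bar j}=\pi\,\omega(p_i)^T(\operatorname{Im}\mathbb B)^{-1}\overline{\omega(p_j)}.$$
These are the Schiffer and Bergman kernels. By [S1, Section 5], the values of each primary differential at the $p_i$ form a parallel eigenvector for these rotation coefficients. Lemma 2.1 therefore gives the metrics of [S1].

### (b) Real charge

Choose a function $f$ with $df=\eta(e,\cdot)$. By (2.1), $\eta(Ue,e)=(1-\nu)f+r$ for a constant $r$. If $\nu\ne1$, shift $f$ to make $r=0$. If $\nu\ne0$, skewness of $\mu$ gives $\eta(e,e)=0$.

Thus at most one of $r$ and $\eta(e,e)$ is nonzero. Choose $c\in\mathbb C^*$ such that $c^2r$ and $c^2\eta(e,e)$ are both real. Then $K=\mathbb R\,ce$ and $\theta(ce,ce)=\operatorname{Im}(c^2f)$ satisfy the hypotheses.

The function $\operatorname{Im}(c^2f)$ is nonconstant. Off its zero set, $\zeta=ce/\operatorname{Im}(c^2f)$ is primitive of charge $2-\nu$, by Proposition 3.1(2). This double is an inversion of the real manifold $M_{\mathbb R}$.

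### (c) Quantum cohomology

We recall Dubrovin's normal form [D2, Lecture 2]. If $\mu$ is diagonalizable, there is a calibration with $S_0=1$ and
$$SDS^{-1}=z\partial_z+\mu-\sum_{k\ge1}\rho_kz^{-k},\qquad[\mu,\rho_k]=k\rho_k.\tag{4.2}$$
Comparing coefficients of $z^{-1}$ gives
$$U=S_1-[\mu,S_1]+\rho_1.\tag{4.3}$$
For quantum cohomology, the two-point descendant invariants provide such a calibration. It has $S_1=H$, $\rho_1=\rho:=c_1(Z)\cup$, and $\rho_k=0$ for $k>1$.

Take $K=H^{\rm ev}(Z,\mathbb R)$, $K'=iK$ and $\theta(a,b)=\eta((\operatorname{Im}H)a,b)$. Since $\eta$, $\mu$ and $\rho$ are real on $K$, equation (4.3) implies (3.1). Here $P(a+ib)=(\operatorname{Im}H)^{-1}b$ for $a,b\in K$. Thus $\zeta=P(ie)$ is parallel, with eigenvalue $-\frac12\dim Z-1$.

We check that $\zeta$ is generically defined and invertible. Along a line $t+ise$, with $s\in\mathbb R$, the product is constant and $\operatorname{Im}H$ becomes $\operatorname{Im}H+s$. So $\det\operatorname{Im}H$ is a monic polynomial in $s$. The vector $\zeta$ is rational in $s$, with $s\zeta\to e$ as $s\to\infty$, so $\det C_\zeta$ is a nonzero rational function. Hence only finitely many points of each such line are excluded.

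Finally, $\Delta$ commutes with $\mu$ and $\rho$. Conjugating (4.2) by $\Delta$ shows that $\mu'$ is conjugate to $(\mu+1)|_K\oplus(\mu-1)|_{K'}$. ∎

In case (c), formulas (2.2) and (3.2) give flat coordinates $r=-\zeta$ and $s=(\operatorname{Im}S_2)\zeta$, the metric $2\eta(dr,ds)$, and the prepotential
$$F'=\tfrac12\Big[\eta\big(e,(\operatorname{Re}S_2)\zeta\big)-\eta\big((\operatorname{Re}S_1)\zeta,(\operatorname{Im}S_2)\zeta\big)-\eta\big(\zeta,(\operatorname{Im}S_3)\zeta\big)\Big].$$
For example, let $Z$ be a point, so that $S=e^{t/z}$ with $t=x+iy$. Then $r=-1/y$, $s=x$ and $F'=\frac12rs^2+\frac1{6r}$.

## 5. Classification

Fix a flat structure on $N$ with a calibration $S$. Put
$$\mathcal O=\mathbb K[[z^{-1}]],\qquad\mathcal H=V((z^{-1})),\qquad\Lambda_0=V[[z^{-1}]],\qquad(x,y)=\eta(x(-z),y(z)).$$
The operator $\mathbf D=SDS^{-1}$ on $\mathcal H$ is independent of the point of $N$, because $D$ commutes with $\widehat\nabla$. It satisfies
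$$z\partial_z(x,y)=(\mathbf Dx,y)+(x,\mathbf Dy).\tag{5.1}$$

A *lattice* is an $\mathcal O$-submodule $\Lambda$ with $z^{-k}\Lambda_0\subset\Lambda\subset z^k\Lambda_0$ for some $k$. For any submodule $Y$, put $Y^\vee=\{x:(x,Y)\subset\mathcal O\}$. A lattice is *admissible* if
$$\mathbf D\Lambda\subset\Lambda,\qquad\Lambda^\vee=\Lambda.$$

An equivalence $R$ defines the admissible lattice
$$\Lambda(R)=SR\big(T_mN[[z^{-1}]]\big).$$
It is locally independent of $m$, since $SR(S')^{-1}$ is constant for any calibration $S'$ of the new structure. The operator $\mu'$ is conjugate to the action of $\mathbf D$ on $\Lambda(R)/z^{-1}\Lambda(R)$.

At each point, **the lattice determines $R$**. Indeed, if $R$ and $\tilde R$ give the same lattice, then $\tilde R^{-1}R$ is a polynomial with no positive powers of $z$, so it equals $1$.

**Theorem 5.1.** Let $N$ be complex and semisimple. Every admissible lattice $\Lambda$ equals $\Lambda(R)$ for an equivalence $R$ that is meromorphic on $N$. Moreover,
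$$R=(1-zP_1)\cdots(1-zP_\ell),\qquad\ell\le\dim\Lambda/(\Lambda\cap\Lambda_0),$$
where each factor is a rank-one elementary transformation.

*Proof.* Start with $R=1$. Suppose we have constructed a meromorphic $R$, with flat structure $(\nabla',\mu')$ and lattice $\Lambda'\ne\Lambda$. Put $\Sigma=SR$. We find a rank-one transformation that strictly enlarges $\Lambda\cap\Lambda'$.

*Choice of a vector.* Both lattices are self-dual, so $\Lambda\not\subset\Lambda'$. Let $k\ge1$ be minimal with $z^{-k}\Lambda\subset\Lambda'$. The image of $z^{-k}\Lambda$ in $\Lambda'/z^{-1}\Lambda'$ is nonzero and $\mathbf D$-stable. Choose an eigenvector in it, with eigenvalue $a$, and lift it to $x\in z^{-k}\Lambda$. Then
$$x':=(\mathbf D-a)x\in z^{-k}\Lambda\cap z^{-1}\Lambda'.$$

Write $\Sigma^{-1}x=v+z^{-1}w+\cdots$. The fields $v,w$ are meromorphic, and $v\ne0$. Since $x$ is constant,
$$\nabla'v=0,\qquad\nabla'w=-Cv.$$
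We also have
$$\Sigma^{-1}x'=(\mu'-a)v+z^{-1}\big((\mu'-a-1)w-Uv\big)+\cdots,$$
so $\mu'v=av$.

*The transformation exists.* Self-duality of $\Lambda$ gives $(x,x),(x,x')\in z^{-2k}\mathcal O\subset z^{-2}\mathcal O$. The constant term of $(x,x)$ and the $z^{-1}$ term of $(x,x')$ yield
$$\eta(v,v)=0,\qquad\eta(Uv,v)=-(1+2a)\,\eta(v,w).$$
Put $\theta=-\eta(v,w)$. Then $d\theta=\eta(Cv,v)$, so (3.1) holds for $K=\mathbb Cv$.

By semisimplicity, $v\circ v\not\equiv0$. Hence $d\theta=\eta(v\circ v,\cdot)\not\equiv0$, and in particular $\theta\not\equiv0$. Thus $P=\theta^{-1}v\,\eta(v,\cdot)$ is meromorphic and Proposition 3.1 applies locally. Note that $Pv=0$ and $Pw=-v$.

*The intersection grows.* The new lattice is
$$\Lambda''=\{y:(1+zP)\Sigma^{-1}y\text{ has no positive powers of }z\}.$$
Let $y\in\Lambda\cap\Lambda'$, and write $\Sigma^{-1}y=y_0+O(z^{-1})$. Since $(x,y)\in z^{-k}\mathcal O$, we get $\eta(v,y_0)=0$. So $Py_0=0$, and $y\in\Lambda''$.

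The vector $zx$ lies in $\Lambda$ but not in $\Lambda'$. It lies in $\Lambda''$, because
$$(1+zP)(zv+w+\cdots)=z(v+Pw)+O(1)=O(1).$$
Therefore $\Lambda\cap\Lambda''\supsetneq\Lambda\cap\Lambda'$.

After at most $\dim\Lambda/(\Lambda\cap\Lambda_0)$ steps, the current lattice contains $\Lambda$. By self-duality it equals $\Lambda$. ∎

**Proof of Theorem B.** Take $N=M_{\mathbb R}$, with a holomorphic calibration of $M$. Lattices are now $\mathbb R[[z^{-1}]]$-submodules of $V((z^{-1}))$. The pairing is the coefficientwise imaginary part of the complex pairing $(\,,)_{\mathbb C}$.

Given an admissible real lattice, apply Theorem 5.1 to its complexification on $M\times\overline M$. A nonzero holomorphic function cannot vanish on an open part of the diagonal. So $R$ is regular on a dense open subset of $M_{\mathbb R}$. There, $R$ and its conjugate give the same lattice, so $R$ is real. Thus every admissible real lattice gives a double.

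Conversely, a double with connected domain determines $R$ by Lemma 2.2, and hence a lattice. Since the lattice determines $R$, the double is a restriction of the meromorphic one just constructed. This proves the bijection and the factorization.

If $\Lambda(R)$ is complex, then $JRJ^{-1}$ gives the same lattice. So $R$ commutes with $J$, and the double is trivial. Conversely, for a trivial double, (2.3) shows that $J$ commutes with $\widehat\nabla'$ and $D'$. Lemma 2.2 gives $R^{-1}JR=J$, so $\Lambda(R)$ is complex. ∎

## 6. Proof of Theorem C

By Theorem B, we must decide when some admissible real lattice is not complex.

**Necessity.** Suppose that no eigenvalues satisfy $a-\bar b\in\mathbb Z$. On the finite-dimensional complex space $z^k\Lambda_0/z^{-k}\Lambda_0$, the spectrum of $\mathbf D$ lies in $\operatorname{spec}\mu+\mathbb Z$. It is therefore disjoint from its conjugate. By the Chinese remainder theorem, $J$ is a real polynomial in $\mathbf D$ on this space. So every $\mathbf D$-stable real lattice is complex.

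**Sufficiency.** Every number in $\operatorname{spec}\mu+\mathbb Z$ is an eigenvalue of $\mathbf D$ on $\mathcal H$. To see this, take an eigenvalue $a_0$ of $\mu$ with the largest real part in its class modulo $\mathbb Z$, and an eigenvector $x_0$. At a fixed point of $M$, solve
$$(\mu-a_0-k)x_k=Ux_{k-1}\qquad(k\ge1).$$
Then $S\sum x_kz^{-k}$ has eigenvalue $a_0$, and multiplication by $z$ raises the eigenvalue by one.

By hypothesis, both $a$ and $\bar a$ are therefore eigenvalues of $\mathbf D$. Let $\mathbf Dx=ax$ with $x\neq0$. By (5.1), the complex pairing of two eigenvectors is a monomial whose exponent is the sum of their eigenvalues. It is zero if this sum is not an integer. Define a real subspace $X$ as follows.

- If $a$ is real, rescale $x$ so that $(x,x)_{\mathbb C}$ has a real coefficient. Put $X=\mathbb Rx$.
- If $a$ is not real, choose $y\neq0$ with $\mathbf Dy=\bar ay$. Then $(x,x)_{\mathbb C}=(y,y)_{\mathbb C}=0$, and $(x,y)_{\mathbb C}=cz^p$ with $p\in\mathbb Z$ and possibly $c=0$. Rescale $y$ so that $i^pc$ is real. Put $X=\{\alpha x+\bar\alpha y:\alpha\in\mathbb C\}$.

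In the second case,
$$(\alpha x+\bar\alpha y,\ \gamma x+\bar\gamma y)_{\mathbb C}=c\big(\alpha\bar\gamma+(-1)^p\bar\alpha\gamma\big)z^p$$
has a real coefficient. Also $x$ and $y$ are independent over $\mathbb C((z^{-1}))$, because $a-\bar a\notin\mathbb Z$.

So in both cases $\mathcal X=\mathbb R((z^{-1}))X$ is nonzero, $\mathbf D$-stable and isotropic for the real pairing, and $\mathcal X\cap J\mathcal X=0$. Put
$$Y=\mathcal X\cap\Lambda_0,\qquad\Lambda_k=z^kY+(\Lambda_0+z^kY)^\vee\qquad(k\ge1).$$
This lattice is $\mathbf D$-stable by (5.1). Since $z^kY$ is isotropic, the modular law gives
$$\Lambda_k^\vee=(z^kY)^\vee\cap(\Lambda_0+z^kY)=z^kY+\big(\Lambda_0\cap(z^kY)^\vee\big)=\Lambda_k.$$
So $\Lambda_k$ is admissible.

If every $\Lambda_k$ were complex, we would have $JY\subset z^{-k}\Lambda_k\subset\mathcal X+z^{-k}\Lambda_0$ for all $k$. The subspace $\mathcal X$ is closed in the $z^{-1}$-adic topology, so $JY\subset\mathcal X$. This contradicts $Y\ne0$ and $\mathcal X\cap J\mathcal X=0$. ∎

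## 7. Proof of Theorem D

In both parts, $\mu$ is diagonalizable with real eigenvalues. Write $V_a$ for its eigenspaces. In the normal form (4.2), the generalized eigenspaces of $\mathbf D$ are
$$\mathcal H_c=\bigoplus_{a\in c+\mathbb Z}z^{c-a}V_a.$$
Any lattice contains some $z^{-k}\Lambda_0$ with finite codimension. Hence a $\mathbf D$-stable real lattice is determined by the subspaces $\Lambda^c=\Lambda\cap\mathcal H_c$. These vanish for $c\gg0$ and equal $\mathcal H_c$ for $c\ll0$. The generalized $c$-eigenspace of $\mu'$ is
$$\Lambda^c/z^{-1}\Lambda^{c+1}.\tag{7.1}$$

### (a) Hurwitz spaces

**The explicit family.** Take $K=\bigoplus\mathbb Cv_k\cong\mathbb C^g$, regarded as a real space, and put
$$\theta(\alpha,\alpha')=\operatorname{Im}(\alpha^T\mathbb B\alpha')+q(\alpha,\alpha').$$
Here $q$ is any constant real symmetric form on $\mathbb C^g=\mathbb R^{2g}$, which gives $g(2g+1)$ parameters. Condition (3.1) holds by (4.1). The spectrum is unchanged by Proposition 3.1(2), since $a=-\frac12$. Different forms $q$ give different operators $P$, hence different doubles by Lemma 2.2.

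Consider the nonempty open set of forms with $q(\alpha,\bar\alpha)>0$ for all $\alpha\ne0$. On it,
$$\theta(\alpha,\bar\alpha)=\alpha^T(\operatorname{Im}\mathbb B)\bar\alpha+q(\alpha,\bar\alpha)>0.$$
So for these $q$ the form $\theta$ is everywhere nondegenerate, and the doubles have no poles.

At each point, the parallel fields $Pb$ take every value in $K$, and they have eigenvalue $-\frac12$. The canonical linear system of a curve of genus $g\ge1$ has no base points, so some holomorphic differential is nonzero at all $p_i$. Thus these doubles give real Frobenius structures of charge $1$ near every point.

**Completeness for one pole.** Suppose the pole has order $n_0+1$. By [S1, Section 4.2], the spectrum of $\mu$ consists of $\pm\frac12$, each with multiplicity $g$, and the numbers $\frac j{n_0+1}-\frac12$ for $1\le j\le n_0$.

The only possible nilpotent term in (4.2) is $\rho_1:V_{-1/2}\to V_{1/2}$. By (4.3) and (4.1),
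$$\eta(\rho_1v_k,v_l)=\eta(Uv_k,v_l)=0.$$
Hence $\mathbf D=z\partial_z+\mu$.

Suppose the spectrum of $\mu'$ lies in $[-\frac12,\frac12]$. By (7.1), $\Lambda^c=0$ for $c>\frac12$, and $\Lambda^c=\mathcal H_c$ for $c<\frac12$. The only remaining datum is a real subspace
$$\Lambda^{1/2}\subset\mathcal H_{1/2}=zV_{-1/2}\oplus V_{1/2}\cong\mathbb R^{4g},$$
and every choice gives a $\mathbf D$-stable lattice. The pairing on this space is
$$(za+b,\ za'+b')=z\operatorname{Im}\big(\eta(b,a')-\eta(a,b')\big),$$
which is $z$ times a symplectic form.

The space $(\Lambda^\vee)^c$ is the annihilator of $\Lambda^{1-c}$. So $\Lambda$ is self-dual exactly when $\Lambda^{1/2}$ is Lagrangian. In that case $\dim\Lambda^{1/2}=2g$, and (7.1) gives the original spectrum. By Theorem B, these doubles are parametrized by the Lagrangian subspaces of $\mathbb R^{4g}$, that is, by $U(2g)/O(2g)$.

### (b) Fano varieties

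This part does not use semisimplicity. We may assume that the double has connected domain. Let $\Lambda=\Lambda(R)$.

For $c\in\frac12\dim Z+\mathbb Z$, identify $\mathcal H_c$ with $V$ by setting $z=1$. Then the $\Lambda^c$ form a decreasing filtration of the real space $V$, and $\mu'$ acts on $\Lambda^c/\Lambda^{c+1}$ as $c-\rho$. Put $b_a=\dim_{\mathbb R}V_a$. If $\mu'$ is conjugate to $\mu$, then
$$\rho\Lambda^c\subset\Lambda^{c+1},\qquad\dim\Lambda^c/\Lambda^{c+1}=b_c.$$

The class $c_1(Z)$ is ample. For $c>0$, the hard Lefschetz theorem gives
$$\operatorname{rank}\rho^{2c}=\sum_{a<-c}b_a+\sum_{a\ge c}b_a=\dim(V/\Lambda^{-c})+\dim\Lambda^c.$$
On the other hand,
$$\operatorname{rank}\rho^{2c}\le\dim(V/\Lambda^{-c})+\dim\rho^{2c}\Lambda^{-c},\qquad\rho^{2c}\Lambda^{-c}\subset\Lambda^c.$$
Therefore $\rho^{2c}\Lambda^{-c}=\Lambda^c$. Since $b_c=b_{-c}$, the map $\rho^{2c}$ induces an isomorphism
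$$\Lambda^{-c}/\Lambda^{-c+1}\longrightarrow\Lambda^c/\Lambda^{c+1}.$$

These isomorphisms and the inclusions $\rho\Lambda^c\subset\Lambda^{c+1}$ characterize the monodromy weight filtration of $\rho$, which is unique [De, 1.6.1]. The filtration of $\Lambda_0$ has the same properties. Hence $\Lambda=\Lambda_0$ and $R=1$. ∎
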